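\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof that partial cubes of girth more than 6 and
minimum degree at least 3 grow exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial cube is an isometric subgraph of a hypercube. Marc showed that if
its girth exceeds 6 and its minimum degree is at least 3, then it contains an
infinite tree with all degrees 2 or 3 and no two adjacent vertices of degree 2,
and hence grows exponentially. We give a short, self-contained proof. The
analysis of intersecting isometric cycles is reduced to one count of
coordinates, and the tree is found among the vertices that are joined to a
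fixed root by a unique shortest path.
\end{abstract}

\section{Introduction}

The isometric subgraphs of hypercubes, known as partial cubes, go back to the
work of Graham and Pollak \cite{GP} on addressing in networks. Their theory is
presented in \cite{HIK}. The regular members of the class are hard to describe.
Among finite median graphs only the hypercubes are regular \cite{Mulder},
whereas even the cubic partial cubes form a rich family \cite{KStribes}.

A general restriction was found by Marc \cite[Theorem 2.10]{Marc}. He proved
that a partial cube of girth more than 6 and minimum degree at least 3 contains
an infinite tree whose degrees are 2 or 3 and whose vertices of degree 2 are
pairwise non-adjacent. Such a graph therefore has exponential growth. The
theorem is used in the classifications in \cite{MarcVT,XFX}, and we know of no
proof other than the original one. That proof builds on the study of convex
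cycles by Klav\v{z}ar and Shpectorov \cite{KS}. It introduces traverses and
intertwining cycles, shows by a case analysis that two isometric cycles share
at most an edge, and then grows the tree by an induction that maintains several
conditions on the coordinates of its edges.

The purpose of this paper is to give a simpler proof of the full theorem. We
keep two ideas from \cite{Marc}: overlapping cycles are excluded by a descent
that passes to their antipodal edges, and the absence of overlaps forces a tree
to branch. The simplification comes from three changes. First, all the cycles
we need come from one observation about intervals (Lemma \ref{lem:sep}).
Second, we compare only the sets of coordinates used by two cycles, so we never
have to determine how the cycles intersect, and the descent becomes a single
count (Proposition \ref{prop:overlap}). Third, the induction is replaced by an
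explicit tree, formed by the vertices with a unique shortest path to the root.
No result from the literature is used in the proofs.

We close the section by fixing notation. Graphs are simple and nonempty. They
may be infinite and need not be locally finite. The girth and the minimum
degree of $G$ are denoted by $g(G)$ and $\delta(G)$, and a \emph{geodesic} is a
shortest path. A connected graph has \emph{exponential growth} if the number of
vertices within distance $k$ of a fixed vertex is at least $c\lambda^k$ for all
$k$, with constants $c>0$ and $\lambda>1$.

We write $x+y$ for the symmetric difference of sets $x$ and $y$, and $x+a$ for
$x+\{a\}$. The vertices of a \emph{hypercube} are the finite subsets of a set
of \emph{coordinates}, with $x$ and $y$ adjacent when $|x+y|=1$. A
\emph{partial cube} is a subgraph $G$ of a hypercube whose own distance
function is $d(x,y)=|x+y|$. The \emph{label} of an edge $xy$ is the element of
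$x+y$, and $L(P)$ is the set of labels on a path $P$. A vertex is an
\emph{$a$-vertex} if it is incident with an edge of $G$ labeled $a$. The
\emph{interval} $I(x,y)$ is the subgraph induced by the vertices of all
$x,y$-geodesics in $G$.

Two immediate consequences of the distance formula will be used freely.
\begin{itemize}
\item A path is a geodesic exactly when its labels are distinct, and every
$x,y$-geodesic $P$ has $L(P)=x+y$.
\item A vertex $z$ of $G$ lies in $I(x,y)$ exactly when $x+z\subseteq x+y$.
Hence if $p,q\in I(x,y)$, then $p+q\subseteq x+y$ and every $p,q$-geodesic
stays in $I(x,y)$.
\end{itemize}

\section{Results}

Throughout, $G$ is a partial cube. Cycles will appear only through their
halves.

\begin{defi}
A geodesic $P$ of length at least 2 is a \emph{half-cycle} if $v+L(P)$ is a
vertex of $G$ for every vertex $v$ of $P$.
\end{defi}

The translate of a half-cycle $P$ by $L(P)$ is a second geodesic between the
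ends of $P$, with the labels in reverse order. Its inner vertices differ from
those of $P$ in the coordinate that labels the first edge of $P$. The two paths
therefore form a cycle twice as long as $P$. In particular,
\begin{equation}\label{eq:four}
\text{if $g(G)>6$, then every half-cycle has at least four edges.}
\end{equation}

The following criterion produces all our half-cycles.

\begin{lem}\label{lem:sep}
Let $P$ and $Q$ be distinct $x,y$-geodesics. If every path in $I(x,y)$ from an
inner vertex of $P$ to an inner vertex of $Q$ passes through $x$ or $y$, then
$P$ is a half-cycle.
\end{lem}

\begin{proof}
Since $P\neq Q$, we have $k=d(x,y)\geq 2$. Adding $L(P)=x+y$ interchanges $x$
and $y$. For an inner vertex $p$ of $P$, let $q$ be the inner vertex of $Q$
with $d(p,x)+d(x,q)=k$. Then also $d(p,y)+d(y,q)=k$. A $p,q$-geodesic stays in
$I(x,y)$, so it passes through $x$ or $y$, and thus $|p+q|=k$. As
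$p+q\subseteq x+y$, these two sets are equal, that is, $p+L(P)=q$.
\end{proof}

We apply the criterion twice. The first application is a form of
\cite[Lemma 2.3]{Marc}.

\begin{lem}\label{lem:contains}
If a geodesic is not the only geodesic between its ends, then one of its
subpaths is a half-cycle.
\end{lem}

\begin{proof}
Let $P$ be a shortest subpath that is not the only geodesic between its ends
$x,y$, and let $Q$ be another $x,y$-geodesic. Consider an edge $pz$ of
$I(x,y)$, where $p$ is an inner vertex of $P$. Its label lies in
$x+y=(p+x)\cup(p+y)$, so $pz$ begins a geodesic from $p$ to $x$ or to $y$. By
minimality, that geodesic is part of $P$. Thus a path in $I(x,y)$ can enter or
leave $P$ only at $x$ or $y$. In particular $Q$ contains no inner vertex of
$P$, and Lemma \ref{lem:sep} applies.
\end{proof}

The second is a weak form of the existence of traverses
\cite[Lemma 2.2]{Marc}, which has its origin in \cite{KS}.

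\begin{lem}\label{lem:pieces}
Let $x$ and $y$ be distinct $a$-vertices with $a\notin x+y$. Then some
$x,y$-geodesic can be cut into consecutive pieces, each of which becomes a
half-cycle when extended by an edge labeled $a$.
\end{lem}

\begin{proof}
Take an $x,y$-geodesic with as many $a$-vertices as possible, and cut it at
these vertices. Consider a piece, going from $s$ to $t$. By maximality, $s$ and
$t$ are the only $a$-vertices in $I(s,t)$. Let $P$ be the piece followed by the
edge from $t$ to $t+a$. Let $Q$ be the edge from $s$ to $s+a$ followed by a
geodesic to $t+a$. These are distinct geodesics from $s$ to $t+a$.

An inner vertex of $P$ and an inner vertex of $Q$ differ in the coordinate $a$,
so a path joining them in $I(s,t+a)$ uses an edge labeled $a$. One end of this
edge lies in $I(s,t)$ and hence is $s$ or $t$. Thus the path passes through $s$
or $t+a$, and Lemma \ref{lem:sep} applies.
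\end{proof}

The next statement is all that we need of \cite[Proposition 2.7]{Marc}. The
number $n$ in its proof takes the place of Marc's residue of intertwining.

\begin{prop}\label{prop:overlap}
Let $g(G)>6$. If half-cycles $C$ and $D$ share two consecutive edges, then
$L(C)=L(D)$.
\end{prop}

\begin{proof}
Take a counterexample with $n=|L(C)+L(D)|\geq 1$ as small as possible. Let the
two shared edges meet at $v$ and have labels $a$ and $b$. Put $x=v+L(C)$ and
$y=v+L(D)$. Since $v$, $v+a$ and $v+b$ lie on both half-cycles, each of $x,y$
is both an $a$-vertex and a $b$-vertex. The set $x+y=L(C)+L(D)$ has $n$
elements and contains neither $a$ nor $b$.

Let $P$ be an $x,y$-geodesic cut into pieces by Lemma \ref{lem:pieces}, applied
with the label $a$. By \eqref{eq:four}, every piece has at least three edges.
Extend $P$ by the edge from $y$ to $y+b$. The result is a geodesic, and another
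geodesic with the same ends passes through $x+b$. By Lemma \ref{lem:contains},
the extended path contains a half-cycle $D'$.

By \eqref{eq:four}, at least three edges of $D'$ lie on $P$. Consider the last
three of them. As no piece is a single edge, two consecutive ones lie in the
same piece. Let $C'$ be the half-cycle formed by this piece and an edge labeled
$a$. Then $C',D'$ is again a counterexample, because $a$ lies in $L(C')$ but
not in $L(D')$.

Both label sets are contained in $L(P)\cup\{a,b\}$, which has $n+2$ elements.
At least three of these elements are missing from $L(C')+L(D')$. Indeed, if
$b\notin L(D')$, then $b$ and the labels of the two shared edges are missing.
If $b\in L(D')$, then the three edges under consideration are the last three
edges of $P$. They all lie in the last piece, hence on both $C'$ and $D'$, and
their three labels are missing. Thus $|L(C')+L(D')|\leq n-1$, contrary to the
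choice of $n$.
\end{proof}

Now fix a vertex $r$ of $G$. Let $T$ be the subgraph induced by those vertices
$u$ for which there is exactly one $r,u$-geodesic, and call that geodesic
$P_u$. All vertices of $P_u$ lie in $T$. The distances of adjacent vertices
from $r$ differ by exactly one, and a vertex $u\neq r$ of $T$ has just one
neighbor in $G$ that is closer to $r$, namely its predecessor on $P_u$. Hence
$T$ is a tree, which we root at $r$. An \emph{exit} at a vertex $u$ of $T$ is
an edge $uz$ of $G$ with $z\notin V(T)$. Every exit leads away from $r$.

\begin{lem}\label{lem:exit}
Let $g(G)>6$. Then $r$ has no exit, and any vertex of $T$ and its children have
at most one exit in total.
\end{lem}

\begin{proof}
All neighbors of $r$ lie in $T$, so $r$ has no exit. If $vz$ is an exit at $v$,
then $P_v$ followed by $vz$ is an $r,z$-geodesic, and it is not the only one.
By Lemma \ref{lem:contains} it contains a half-cycle. This half-cycle is not
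contained in $P_v$, since replacing it by its translate would give a second
$r,v$-geodesic. So it ends with $vz$ and, by \eqref{eq:four}, contains the last
three edges of $P_v$.

Suppose that $vz$ and $v'z'$ are distinct exits, where each of $v,v'$ is a
given vertex $u$ or a child of $u$. The corresponding half-cycles $C$ and $C'$
both contain the last two edges of $P_u$, so Proposition \ref{prop:overlap}
gives
\[
r+z=L(P_u)\cup L(C)=L(P_u)\cup L(C')=r+z'.
\]
Hence $z=z'$. Then $v$ and $v'$ are distinct and equally far from $r$, so both
are children of $u$, and $(u\,v\,z\,v')$ is a 4-cycle, a contradiction.
\end{proof}

Marc's theorem follows by pruning $T$.

\begin{thm}\label{thm:main}
Let $G$ be a partial cube with $g(G)>6$ and $\delta(G)\geq 3$. Then $G$ has an
infinite subtree whose degrees are all 2 or 3 and whose vertices of degree 2
are pairwise at distance at least 2. Consequently, $G$ is infinite and has
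exponential growth.
\end{thm}

\begin{proof}
By Lemma \ref{lem:exit}, the root of $T$ has at least three children. Any other
vertex of $T$ has at least two children if it has no exit, and at least one
child otherwise. Keep $r$ and three of its children. For every further vertex
that is kept, keep two of its children if it has no exit, and one otherwise.

This gives an infinite subtree in which the vertices with an exit have degree 2
and all others have degree 3. By Lemma \ref{lem:exit}, two vertices with exits
are not adjacent in $T$, and so not in $G$, as $T$ is induced. It follows that
every vertex of the subtree has at least two grandchildren in it. Thus at least
$2^k$ vertices of $G$ are at distance $2k$ from $r$, for every $k\geq 0$.
\end{proof}

Since Lemma \ref{lem:exit} assumes nothing about degrees, it also gives a
slightly sharper statement for finite graphs. The second assertion below is
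\cite[Corollary 2.11]{Marc}.

\begin{cor}
A finite partial cube $G$ with $g(G)>6$ and $\delta(G)\geq 2$ has two adjacent
vertices of degree 2. In particular, apart from $K_1$, $K_2$ and even cycles,
no finite partial cube of girth more than 6 is regular.
\end{cor}

\begin{proof}
Let $v$ be a vertex of $T$ farthest from $r$, and let $u$ be its parent. Every
child of $u$ is childless and therefore has an exit. By Lemma \ref{lem:exit},
$v$ is the only child of $u$, it has exactly one exit, and $u$ has none. So $u$
and $v$ have degree at most 2, and hence exactly 2. The second assertion
follows because partial cubes are connected and bipartite.
\end{proof}

As observed in \cite{Marc}, the Desargues graph, a finite cubic partial cube of
girth 6, shows that the girth condition in Theorem \ref{thm:main} is best
possible. Proposition \ref{prop:overlap} already fails in the graph $X$ of
\cite{Marc}, the partial cube of girth 6 formed by the one- and two-element
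subsets of $\{1,2,3,4\}$. There the half-cycles $\{1\},\{1,2\},\{2\},\{2,3\}$
and $\{1\},\{1,2\},\{2\},\{2,4\}$ share two consecutive edges but have
different label sets.

\end{document}
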